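# The Ewens–Pitman sampling formula under strong fluctuating selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wright–Fisher diffusions with randomly fluctuating selection are a classical alternative to the neutral theory in genetics and ecology. Their equilibrium with many alleles, mutation and genetic drift has been studied through simulations and mean-field approximations. We determine this equilibrium as the strength $\sigma$ of the fluctuations tends to infinity. Let $b\ge0$ measure the balancing effect of the environment, and let the mutation rate $\theta=o(\sigma)$ be bounded away from zero. If $\log\theta/\log\sigma\to\alpha$, the stationary sampling probabilities converge to the Ewens–Pitman formula with parameters $(\alpha,2b)$. In particular, the heterozygosity converges to $(\alpha+2b)/(1+2b)$. Gillespie's prediction of the Ewens formula therefore survives drift and mutation exactly when $\alpha=0$. The proof combines branching estimates for rare alleles with an integration by parts formula for common ones.

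## 1 Introduction

This paper concerns the genetic diversity of a large population in which the fitnesses of the alleles change randomly in time, and no allele is favoured on average. Its central object is the *sampling probability*, the chance that a sample from the stationary population splits into alleles in a prescribed way. Under neutrality this is given by the Ewens formula [7]. We look for its counterpart under fluctuating selection.

The model is a Wright–Fisher diffusion with $K$ alleles and symmetric mutation at rate $\theta$. Each allele is driven by its own environmental noise of variance $\sigma$. A parameter $b\ge0$ measures the advantage that the fluctuations give to rare alleles. The case $b=0$ is the multi-allele form of the model of Takahata, Ishii and Matsuda [19]. The case $b>0$ is Gillespie's symmetric SAS-CFF model [11]. In ecology such dynamics are known as the *time-averaged neutral model* [13], and $b$ represents the *storage effect* of Chesson and Warner [4]. We let $\sigma\to\infty$ and allow any $K\ge\sigma$, which includes the infinitely-many-alleles limit.

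The problem of describing the equilibrium dates from the 1970s. Gillespie [10] found that, without drift and mutation and for $b>0$, the stationary law is Dirichlet. He concluded that fluctuating selection can reproduce the Ewens formula. In a finite population, however, alleles are continually lost and replaced. The resulting model has been treated by approximation and simulation [6, 11, 20]. To our knowledge, no limit theorem for its sampling probabilities was available.

Our main result, Theorem 2.1, identifies the limit as Pitman's two-parameter sampling formula [16], with parameters
$$\alpha=\lim\frac{\log\theta}{\log\sigma}\qquad\text{and}\qquad 2b .$$
Drift and mutation vanish from the equations of the common alleles, yet they decide which equilibrium is reached.

The theorem is stated in Section 2. Section 3 studies selection alone and derives a recursion for the sampling probabilities with an explicit error term. Section 4 studies the rare alleles, which behave like branching diffusions in a random environment [2]. It shows that they force an auxiliary total abundance to grow at exponential rate $\alpha/2$. Section 5 uses this rate to show that the error term vanishes.

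The closest earlier work is that of Danino and Shnerb [6]. They approximate the one-allele frequency spectrum by replacing all other alleles with an effective medium. For $b=0$ and weak mutation their spectrum has the same shape as that of our limit, with an exponent defined by a self-consistency condition. Related one-species approximations appear in [14]. Our theorem needs no closure assumption, gives the exponent explicitly, and determines the joint law of all the frequencies.

Finally, the result belongs to the wider study of the two-parameter Poisson–Dirichlet law [17]. Diffusions have been constructed to have this stationary law [5, 9, 15], and the Wright–Fisher construction in [5] uses a specially chosen state-dependent migration. Here the law arises from a classical model. The laws $\mathrm{PD}(\alpha,0)$ also describe competing particles with independent increments [1, 18] and certain rank-based diffusions [3].

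## 2 The diffusion and its limiting sampling formula

On the simplex $\Delta=\{x\in[0,1]^K:\sum_i x_i=1\}$, let
$$F(x)=\sum_i x_i^2,\qquad H(x)=\operatorname{diag}(x)-xx^\top .$$
We consider the diffusion with generator
$$\mathcal L^{(\sigma)}=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\frac\theta2\sum_i\Big(\frac1K-x_i\Big)\partial_i+\sigma\mathcal A ,$$
where
$$\mathcal A=\frac12\sum_{i,j}x_ix_j\big(\delta_{ij}+F(x)-x_i-x_j\big)\partial_i\partial_j+(1+b)\sum_i x_i\big(F(x)-x_i\big)\partial_i .$$
Since $\Delta$ is compact, the martingale problem has a stationary solution $X$. We fix any such solution, as uniqueness is not needed. Throughout, $b\ge0$ is fixed, while $\theta$ and $K$ depend on $\sigma\to\infty$ in such a way that
$$K\ge\sigma,\qquad \inf_\sigma\theta>0,\qquad \frac\theta\sigma\to0,\qquad \frac{\log\theta}{\log\sigma}\to\alpha\in[0,1].\tag{2.1}$$

For a vector $\mathbf n=(n_1,\dots,n_k)$ of positive integers with sum $n$, define
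$$P_{\mathbf n}(x)=\sum_{i_1,\dots,i_k\text{ distinct}}x_{i_1}^{n_1}\cdots x_{i_k}^{n_k},\qquad q^{(\sigma)}(\mathbf n)=\mathbb E\,P_{\mathbf n}(X(0)).$$
Thus $q^{(\sigma)}(\mathbf n)$ is the probability that $n$ sampled genes are partitioned by type into $k$ prescribed blocks of sizes $n_1,\dots,n_k$. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

**Theorem 2.1.** *Assume (2.1).*

**(a) The sampling probabilities converge to the Ewens–Pitman formula.** *For every $\mathbf n$,*
$$q^{(\sigma)}(\mathbf n)\longrightarrow\frac{\prod_{l=1}^{k-1}(2b+l\alpha)}{(2b+1)_{n-1}}\prod_{l=1}^k(1-\alpha)_{n_l-1}.\tag{2.2}$$
*In particular, the heterozygosity $1-\mathbb EF(X(0))$ converges to $(\alpha+2b)/(1+2b)$.*

**(b) The ranked frequencies converge to a Poisson–Dirichlet law.** *If $\alpha<1$, the decreasing rearrangement of $X(0)$ converges in distribution in $\ell^1$ to $\mathrm{PD}(\alpha,2b)$. Here $\mathrm{PD}(0,0)$ is the point mass at $(1,0,\dots)$. If $\alpha=1$, the largest frequency tends to zero in probability.*

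*Proof.* Part (a) is proved in Section 5. By inclusion–exclusion, each $P_{\mathbf n}$ is a polynomial, independent of $K$, in the power sums $\sum_i x_i^j$, $j\ge2$. The $P_{\mathbf n}$ span the algebra generated by these sums. This algebra is dense in the continuous functions on the compact set $\{x_1\ge x_2\ge\dots\ge0,\ \sum_i x_i\le1\}$, with the product topology.

For $\alpha<1$, the right-hand side of (2.2) is the sampling formula of $\mathrm{PD}(\alpha,2b)$ [16, 17]. So (a) gives convergence in the product topology, and then in $\ell^1$ because the limit has total mass one. For $\alpha=1$, (a) gives $\mathbb EF(X(0))\to0$. ∎

**Remark 2.2** (Interpretation and scope). For fixed $\theta$ and $b>0$, the limit is the Ewens formula with parameter $2b$, whatever the value of $\theta$. For $b=0$, the heterozygosity is $\log\theta/\log\sigma+o(1)$. Both $\theta$ and $\sigma$ are proportional to the population size, which therefore affects diversity only through logarithms. Since $K\ge\sigma$ is arbitrary, the same limits hold if $K\to\infty$ first. We do not treat $\theta\to0$ or $b<0$.

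### 2.1 Abundances and their growth rate

From now on we slow down time by the factor $\sigma$, which leaves the stationary law unchanged. Put $u=\theta/(2\sigma)$ and $L=\log\sigma$. Then $X$ is a weak solution of
$$dX=H(X)\big[dW-(1+b)X\,ds\big]+u\big(K^{-1}\mathbf 1-X\big)ds+\sigma^{-1/2}D(X)\,dB .\tag{2.3}$$
Here $D_{ij}(x)=(\delta_{ij}-x_i)\sqrt{x_j}$, so that $DD^\top=H$, and $(W,B)$ is a $2K$-dimensional Brownian motion for a filtration $(\mathcal F_s)$. The usual construction of $(W,B)$ from the martingale problem commutes with time shifts. We may therefore take $X$ and the increments of $(W,B)$ to be jointly stationary.

Define $m$ by $m(0)=0$ and
$$dm=\langle X,dW\rangle+\sigma^{-1/2}\sum_j\sqrt{X_j}\,dB_j+g(X)\,ds,\qquad g=\tfrac12-\big(b+\tfrac12\big)F+u-\tfrac1{2\sigma}.$$
By Itô's formula, the *abundances* $Z_i=e^mX_i$ satisfy
$$dZ_i=Z_i\big[dW_i+(\tfrac12-bX_i)\,ds\big]+\frac{ue^m}{K}\,ds+\sqrt{e^mZ_i/\sigma}\;dB_i .\tag{2.4}$$
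Different abundances are thus driven by independent noises. The process $m$ has stationary increments, with mean *growth rate*
$$v=\mathbb E\,m(1)=\tfrac12-\big(b+\tfrac12\big)\mathbb EF(X(0))+o(1).\tag{2.5}$$

The constants $c,C>0$ may depend on fixed parameters, but never on $\sigma$ or $K$, and $\sigma$ is always taken large. We abbreviate "with probability tending to one" to w.h.p., and use $o_{\mathbb P}$ for estimates in probability. The *variance rate* of an Itô process is the derivative of its quadratic variation. The drift and variance rate of $m$ are bounded. Hence, for each fixed $\tau$, w.h.p.,
$$|m(s)-m(s')|\le C|s-s'|+L^{2/3}\qquad\text{for all }s,s'\le\tau L.\tag{2.6}$$

## 3 Selection without drift and mutation

Given $x(0)\in\Delta$, discard the labels with $x_i(0)=0$, and let $d$ be the number of those remaining. Solve
$$dY_i=dW_i-b\,x_i\,ds,\qquad Y_i(0)=\log x_i(0),\tag{3.1}$$
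where $\tilde m=\log\sum_j e^{Y_j}$ and $x_i=e^{Y_i-\tilde m}$. The drift is a smooth function of $Y$ with bounded derivatives. By Itô's formula, $(x,\tilde m)$ solves the equations for $(X,m)$ with $u$ and $1/\sigma$ set to zero. Since $b\ge0$,
$$x_i(s)\le x_i(r)\exp\big\{W_i(s)-W_i(r)-\tilde m(s)+\tilde m(r)\big\},\qquad r\le s.\tag{3.2}$$

### 3.1 Approximation over logarithmic times

**Lemma 3.1.** *Let $\alpha<1$. There are $h\in(0,1]$ and $c>0$ such that the following holds with $T=hL$. If $x(0)$ is $\mathcal F_0$-measurable and $|x(0)-X(0)|\le\sigma^{-1/3}$ on an event $\Gamma\in\mathcal F_0$, then*
$$\mathbb E\Big[\mathbb I_\Gamma\sup_{s\le8T}\big(|X(s)-x(s)|^2+|m(s)-\tilde m(s)|^2\big)\Big]\le\sigma^{-c}.$$

*Proof.* In the Euclidean and Hilbert–Schmidt norms, $H(x)$, $H(x)x$ and $F(x)$ are Lipschitz on $\Delta$ with constants $3$, $4$ and $2$. Moreover, $|K^{-1}\mathbf 1-x|\le1$ and $\operatorname{tr}H\le1$. Itô's formula and Gronwall's inequality give
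$$\mathbb E\big[\mathbb I_\Gamma|X(s)-x(s)|^2\big]\le Ce^{Cs}(\sigma^{-2/3}+u^2).$$
Since $u=\sigma^{\alpha-1+o(1)}$, this is at most a negative power of $\sigma$ for $s\le8hL$ and small $h$. Insert this bound in the integral equations for $X-x$ and $m-\tilde m$, and apply Doob's inequality. ∎

We keep this value of $T$ for the rest of the paper. Each $P_{\mathbf n}$, being a polynomial in power sums, is Lipschitz on $\Delta$ uniformly in $K$. The lemma therefore also compares sampling probabilities.

### 3.2 Approximate convexity

For deterministic $x(0)$, put
$$m^0(s)=\log\sum_i x_i(0)e^{W_i(s)},\qquad \mu(s)=\mathbb E\,m^0(s).$$

**Lemma 3.2.** *The function $\mu$ is a nonnegative convex function of $\sqrt s$. Uniformly in $d$ and $x(0)$,*
$$\mathbb E|m^0(s)-\mu(s)|\le\sqrt s,\qquad \mathbb E|\tilde m(s)^+-\mu(s)|\le C(1+s^{3/5}).$$

*Proof.* Convexity follows from Brownian scaling, and $\mu\ge0$ from Jensen's inequality. For a nonempty set $I$ of labels, $m_I=\log\sum_{i\in I}x_i(0)e^{W_i(s)}$ is a $1$-Lipschitz function of $W(s)$. Hence $m_I-\mathbb Em_I$ is sub-Gaussian with variance parameter $s$, which gives the first bound.

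Since $\tilde m\le m^0$, we have $\tilde m^+\le\mu+|m^0-\mu|$. It remains to show that $\mathbb E\tilde m(s)^+\ge\mu(s)-C(1+s^{3/5})$.

Let $k=\lceil\sqrt s\,\rceil$. If $d\le k$, then $\mu(s)\le\sqrt{2s\log k}$ and we are done. Otherwise order the labels so that $x_1(0)\ge x_2(0)\ge\cdots$. Put $I_l=\{l,l+k,l+2k,\dots\}$ for $l=1,\dots,k$, and $\nu=\mathbb Em_{I_k}$. Comparing weights term by term gives
$$\mathbb Em_{I_l\setminus\{l\}}\le\nu\le\mathbb Em_{I_l},\qquad \mathbb Em_{\{l\}}\le0 .$$
The sets $\{l\}$ and $I_l\setminus\{l\}$ partition the labels, so
$$\mu(s)\le\nu^++\log(2k)+\sqrt{2s\log(2k)}.$$
On the other hand, some $l$ satisfies $\sum_{i\in I_l}\int_0^s x_i\le s/k$. By (3.1), $\tilde m(s)\ge\min_l m_{I_l}-bs/k$, and thus
$$\mathbb E\tilde m(s)\ge\nu-\sqrt{2s\log k}-b\sqrt s .$$
The last two displays prove the claim. ∎

### 3.3 A recursion for the sampling probabilities

Define the matrix $J(s,r)$, for $r\ge s$, and the vector $U(s)$ by
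$$\partial_rJ(s,r)=-bH(x(r))J(s,r),\qquad J(s,s)=\mathrm{Id},$$
$$dU=dW-2b\,x\,ds-bH(x)U\,ds,\qquad U(0)=0 .$$
The matrix $-H$ is a symmetric Markov generator, so $J(s,r)$ is doubly stochastic, as in the Helffer–Sjöstrand representation [12]. Identity (3.6) below is a divergence formula of the type studied by Thalmaier and Thompson [21]. We include its proof.

**Lemma 3.3.** *Let $x(0)$ be deterministic, $0<s\le r$, and $V=J(s,r)U(s)/s$. Then, for all $\mathbf n$ and all real $\eta$,*
$$\Big|\mathbb E\big[(n_1-\alpha)P_{\mathbf n}(x(r))-(n+2b)P_{\mathbf n+\mathbf e_1}(x(r))\big]\Big|\le\mathbb E\sum_i x_i(r)\,|V_i-\alpha|,\tag{3.3}$$
$$\mathbb E\langle x(s),U(s)\rangle=s\,\mathbb E\big[1-(1+2b)F(x(s))\big],\tag{3.4}$$
$$\mathbb E\sum_i e^{\eta U_i(s)}\le d\exp\big\{(\eta^2/2+2b\eta^-)s\big\}.\tag{3.5}$$

*Proof.* Regard $x$ and $\tilde m$ as functions of $y\in\mathbb R^d$, so that $x=\nabla\tilde m$ and $H=\nabla^2\tilde m$. The generator $\mathcal G=\frac12\sum_i\partial_i^2-b\langle x,\nabla\rangle$ of $Y$ is symmetric for the measure $e^{-2b\tilde m}dy$. For this measure the adjoint of $-\nabla$ is
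$$\operatorname{div}_bG=\sum_i(\partial_iG_i-2b\,x_iG_i).$$
Taking adjoints in $\nabla\mathcal G=(\mathcal G-bH)\nabla$ gives $\mathcal G\operatorname{div}_b=\operatorname{div}_b(\mathcal G-bH)$.

Let $G$ be a bounded smooth vector field with bounded derivatives, and put
$$G^t(y)=\mathbb E_y\big[J(0,r-t)^\top G(Y(r-t))\big].$$
This field has the same regularity and solves $\partial_tG^t+\mathcal GG^t=bHG^t$. By the commutation relation, $\operatorname{div}_bG^t(Y(t))$ is a martingale. In Itô's formula for $\langle G^t(Y(t)),U(t)\rangle$ the two terms containing $H$ cancel, leaving the drift $\operatorname{div}_bG^t(Y(t))$. Integrating over $[0,s]$ and using the Markov property, we obtain
$$\mathbb E\langle G(Y(r)),V\rangle=\mathbb E\operatorname{div}_bG(Y(r)).\tag{3.6}$$

Now let $G_i$ be the sum of the terms of $P_{\mathbf n}$ with $i_1=i$. Then $0\le G_i\le x_i$ and $\partial_iG_i=(n_1-nx_i)G_i$. Consequently
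$$\sum_iG_i=P_{\mathbf n},\qquad \operatorname{div}_bG=n_1P_{\mathbf n}-(n+2b)P_{\mathbf n+\mathbf e_1}.$$
This proves (3.3), and the case $\mathbf n=(1)$, $r=s$ of (3.6) is (3.4).

Finally, the drift of $\sum_ie^{\eta U_i}$ is
$$\sum_ie^{\eta U_i}\big(\eta^2/2-2b\eta x_i\big)-b\sum_ix_ie^{\eta U_i}\big(\eta U_i-\langle x,\eta U\rangle\big).$$
The last sum is the covariance of $\eta U$ and $e^{\eta U}$ under the weights $x$, so it is nonnegative. This gives (3.5). ∎

## 4 Rare alleles and the growth rate

Genetic drift is comparable to selection at frequencies of order $1/\sigma$. We therefore put $w_i=\sigma X_i$. Under constant selection this scaling leads to branching diffusions with immigration, as shown by Favero and Jenkins [8]. We count the alleles present on this scale by
$$N=\sum_i\big(1-e^{-\lambda w_i}\big),\qquad\lambda=2b+4 .$$
Note that $\frac12\le N\le\lambda\sigma$, and that $N$ is within constant factors of $\sum_i\min(w_i,1)$.

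The results of this section are collected in the following proposition.

**Proposition 4.1.**

**(a) Growth is linear on the logarithmic timescale.** *If $0<\alpha\le1$, then $v\to\alpha/2$ and, for each fixed $\tau$,*
$$\sup_{s\le\tau L}|m(s)-\alpha s/2|=o_{\mathbb P}(L).$$

**(b) Growth persists on all timescales.** *If $0<\alpha<1$, then for every $\varepsilon>0$ there is $\Lambda<\infty$ such that*
$$\liminf_{\sigma\to\infty}\mathbb P\big(m(s)\ge\alpha s/32-\Lambda\text{ for all }s\ge0\big)\ge1-\varepsilon .$$

**(c) There is no growth when $\alpha=0$.** *In this case $\log N(0)=o_{\mathbb P}(L)$ and $v\to0$.*

Section 4.1 contains three preliminary estimates. Parts (a) and (b) are proved in Section 4.2, and part (c) in Section 4.3.

### 4.1 Estimates near the boundary

By (2.3), the drift of $\phi(w_i)$ is
$$\tfrac12\big[w_i^2(1+F-2X_i)+w_i(1-X_i)\big]\phi''(w_i)+\Big[(1+b)(F-X_i)w_i-uw_i+\frac\theta{2K}\Big]\phi'(w_i).\tag{4.1}$$
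The variance rate of $\sum_i\phi(w_i)$ is at most
$$4\Big(\sum_iw_i|\phi'(w_i)|\Big)^2+\sum_iw_i\phi'(w_i)^2 .\tag{4.2}$$

**Lemma 4.2.** *Let $N^\partial=\sum_iw_i\mathbb I_{\{w_i\le1\}}$. Then $\mathbb EN^\partial\le C\theta$ and $\mathbb E[\theta/N]\le C$. For fixed $\tau$,*
$$\mathbb E|\log N(\tau L)-\log N(0)|\le C\sqrt L .$$

*Proof.* Apply (4.1) to $\phi(w)=1-e^{-\lambda w}$. Since $F\le1$, the drift of $N$ is at most
$$\lambda\sum_ie^{-\lambda w_i}\Big[\frac\theta{2K}-w_i(1-X_i)\Big]\le C\theta-cN^\partial .$$
The drift has mean zero, which gives the first bound.

By Jensen's inequality, $K^{-1}\sum_ie^{-\lambda w_i}\ge e^{-\lambda\sigma/K}\ge e^{-\lambda}$. So the drift of $N$ is at least $c\theta-CN$. By (4.2), its variance rate is at most $CN^2$. Thus $\log N$ has drift at least $c\theta/N-C$, which gives the second bound.

The process $\log(\theta L+N)$ has drift at most $C/L$ and bounded variance rate. The positive part of its increment over $[0,\tau L]$ therefore has mean $O(\sqrt L)$. By stationarity, so has the negative part. Finally, $\log(\theta L+N)-\log N$ is nonnegative and has mean at most $\log(1+CL)$. ∎

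**Lemma 4.3.** *We have $\limsup v\le\alpha/2$. For fixed $p\in(\alpha,1)$ and $\tau$,*
$$\sup_{s\le\tau L}\big[m(s)-ps/2\big]\le p^{-1}\log N(0)+o_{\mathbb P}(L).$$

*Proof.* For $\alpha=1$ the first claim follows from (2.5). Otherwise, choose a $C^2$ function $\phi$ with $\phi(0)=0$, with $\phi(w)\ge w$ on $[0,1]$, and with $\phi(w)=w^p$ for $w\ge1$. Put
$$S=\sigma^{-p}\sum_i\phi(w_i),\qquad Q=e^{pm}S .$$
Then $1\le S\le CN$.

When $w_i\ge1$, the $i$th term of $Q$ equals $Z_i^p$. By (2.4), its drift is at most $\frac12p^2Z_i^p+e^{pm}\sigma^{-p}\theta/K$. When $w_i<1$, its drift is at most $Ce^{pm}\sigma^{-p}(w_i+\theta/K)$, by (4.1) and $d\langle m,w_i\rangle=w_i(X_i-F)ds$. Hence $\log Q$ has drift at most
$$p^2/2+C\sigma^{-p}(\theta+N^\partial).$$
Its variance rate is bounded, by (4.2). The second term has mean at most $C\theta\sigma^{-p}\to0$, by Lemma 4.2.

Since $S$ is stationary, taking expectations gives $pv\le p^2/2+o(1)$, and we let $p\downarrow\alpha$. The pathwise bound follows from $pm\le\log Q$, $Q(0)\le CN(0)$ and Doob's inequality. ∎

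For lower bounds we measure abundances against a moving threshold. Given $a\in\mathbb R$ and $\kappa_0>0$, put
$$\kappa(s)=\kappa_0e^{m(s)-as},\qquad R_i=\kappa w_i .$$
Then $\sum_iR_i=\kappa\sigma$, and (2.4) becomes
$$dR_i=R_i\big[dW_i+(\tfrac12-a-bX_i)ds\big]+\frac{\theta\kappa}{2K}ds+\sqrt{\kappa R_i}\,dB_i .$$

Given $\delta\in(0,1)$, choose a smooth nonincreasing function $\ell:\mathbb R\to(0,1]$ which equals $1$ on $(-\infty,0]$, is integrable on $[0,\infty)$, and satisfies $\ell'\ge-\delta\ell$. Define $\chi$ by $\chi(z)=z$ on $[0,1]$ and $z\chi'(z)=\ell(\log z)\chi(z)$. Then
$$\min(z,1)\le\chi(z)\le\min(z,C),\qquad 0\le\chi'\le1,\qquad z^2\chi''=(\ell^2-\ell+\ell')\chi .$$
Write $\chi_i=\chi(R_i)$ and $\ell_i=\ell(\log R_i)$. Since $\chi''$ vanishes on $[0,1]$, Itô's formula gives
$$\begin{aligned}\text{drift of }\chi_i&\ge\ell_i\chi_i\Big(\frac{\ell_i}2-a-\frac\delta2-bX_i-\kappa\Big)+\frac{\theta\kappa}{2K}\mathbb I_{\{R_i\le1\}},\\ \text{variance rate of }\chi_i&\le(C+\kappa)\ell_i\chi_i .\end{aligned}\tag{4.3}$$
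The martingale part of $\chi_i$ involves only $W_i$ and $B_i$.

**Lemma 4.4.** *For fixed $\beta,\tau,\varepsilon>0$,*
$$\mathbb P\Big(N(0)\ge\sigma^\beta,\ m(\tau L)<\big(\sqrt{2\beta\tau}-1-\varepsilon\big)L\Big)\to0 .$$

*Proof.* Choose $a>0$ and $\delta\in(0,1)$ such that
$$a\tau>\sqrt{2\beta\tau}-\varepsilon,\qquad (a^2/2+\delta)\tau<\beta-4\delta .$$
We first claim that, for fixed $\tau'\le\tau$, the following implication holds w.h.p.:
$$\Big[N(0)\ge\sigma^{\beta-\delta}\text{ and }\sup_{s\le\tau'L}(m(s)-as)<\delta L\Big]\ \Longrightarrow\ m(\tau'L)\ge(a\tau'-1)L .\tag{4.4}$$

Take $\kappa_0=\sigma^{-2\delta}$ and $\Xi=\sum_i\chi_i$. If $N(0)\ge\sigma^{\beta-\delta}$, then $\Xi(0)\ge c\sigma^{\beta-3\delta}$. Stop when $m(s)-as$ reaches $\delta L$, when $\Xi$ falls to $L$, or at time $\tau'L$. Until then $\kappa\le\sigma^{-\delta}$. By (4.3), $\Xi$ has drift at least $-(a^2/2+\delta/2+\kappa)\Xi-C$ and variance rate at most $C\Xi$.

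It follows that $\log\Xi$ has drift at least $-(a^2/2+\delta)$ and variance rate at most $C/L$. So, w.h.p., it remains above $\delta L/2$, and we do not stop for the second reason. Under the premise of (4.4) we then have $\sigma\kappa(\tau'L)\ge\Xi(\tau'L)\ge1$, which gives the conclusion.

Now divide $[0,\tau L]$ into a fixed number of equal intervals. By (2.6) we can choose this number so that, w.h.p., $m(s)-as$ oscillates by less than $\delta L$ on each interval. By stationarity, the shifted versions of (4.4) hold w.h.p. between every grid point and $\tau L$. By Lemma 4.2, $N(0)\ge\sigma^\beta$ implies, w.h.p., that $N\ge\sigma^{\beta-\delta}$ at all grid points. Apply (4.4) at a grid point $s_*$ maximising $m(s)-as$ over the grid. This yields
$$m(\tau L)\ge m(s_*)+a(\tau L-s_*)-L\ge(a\tau-1)L .\qquad∎$$

### 4.2 Positive growth

#### The logarithmic timescale: proof of Proposition 4.1(a)

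Let $E_\tau=m(\tau L)/L-\alpha\tau/2$, which is bounded in $L^2$, and let $e(\tau)=\limsup_\sigma\mathbb E|E_\tau|$. For every $\beta<\alpha$, Lemma 4.2 gives $N(0)\ge\sigma^\beta$ w.h.p. By Lemmas 4.3 and 4.4,
$$\limsup\mathbb EE_\tau\le0,\qquad\limsup\mathbb EE_\tau^-\le\big(1-\sqrt{\alpha\tau/2}\big)^2 .$$
Hence $e(\tau)\le2(1-\sqrt{\alpha\tau/2})^2$, a bound with a double zero at $\tau=2/\alpha$. Stationarity of the increments now gives, for small $\delta$,
$$e(\delta)\le e(2/\alpha)+e(2/\alpha+\delta)\le C\delta^2 .$$
It also gives $e(\tau)\le j\,e(\tau/j)\le C\tau^2/j$ for all large $j$. Thus $e(\tau)=0$, and in particular $v\to\alpha/2$. Uniformity in $s$ follows from (2.6). ∎

#### All timescales: proof of Proposition 4.1(b)

We use Lemma 3.2 to pass a lower bound on the slope of $m$ from long intervals to short ones. A related monotonicity of the front of a particle system is central to [18].

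Fix a large constant $S_*$. Put $S_0=S_1=T$ and $S_{j+1}=S_j^{9/10}$ for $j\ge1$. Let $j_*$ be the last index with $S_{j_*}\ge S_*$. Then $\sum_{j\le j_*}S_j^{-1/10}\le CS_*^{-1/10}$. Consider the slopes
$$D_j=\frac{m(T)-m(T-S_j)}{S_j}.$$
By (a), $D_0=D_1\ge\alpha/3$ w.h.p.

Fix $j\le j_*-2$ and write $S,S',S''$ for $S_j,S_{j+1},S_{j+2}$. Put $M(r)=m(T-S+r)-m(T-S)$. Let $\mu$ be the function of Lemma 3.2 for the initial state $X(T-S)$. By Lemmas 3.1 and 3.2, outside an event of probability at most $CS^{-1/10}$,
$$|M(r)^+-\mu(r)|\le S^{7/10}\qquad\text{for }r\in\{S-S',\,S-S'',\,S\}.$$

Suppose that this holds and that $\min(D_j,D_{j+1})\ge\gamma>0$. Then $M(S)>0$ and $M(S)-M(S-S')^+\ge\gamma S'$. Convexity in $\sqrt r$ gives
$$\frac{\mu(S)-\mu(S-S'')}{S''}\ge\frac{\sqrt S+\sqrt{S-S'}}{\sqrt S+\sqrt{S-S''}}\cdot\frac{\mu(S)-\mu(S-S')}{S'}.$$
The first factor on the right lies in $[1-S'/(2S),1]$, and $S'\ge S''\ge S^{81/100}$. Therefore
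$$D_{j+2}\ge\Big(1-\frac{S'}{2S}\Big)\gamma-4S^{-1/10}.$$
The step $j=0$ essentially halves $\gamma$, and each later step loses at most $CS_j^{-1/10}$. For large $S_*$, induction gives
$$\mathbb P(D_{j_*}<\alpha/8)\le CS_*^{-1/10}+o(1).$$

Cut $[0,\infty)$ into blocks of length $S_{j_*}\in[S_*,S_*^{10/9}]$. Call a block bad if the average of $g(X)$ over it is less than $\alpha/12$. The martingale part of $m$ has bounded variance rate, so a block is bad with probability at most $CS_*^{-1/10}+o(1)$.

Since $g$ is bounded, there is $\rho>0$, depending only on $\alpha$ and $b$, with the following property. If every initial run of blocks contains a proportion at most $\rho$ of bad ones, then
$$\int_0^sg(X)\ge\alpha s/16-CS_*^{10/9}\qquad\text{for all }s\ge0 .$$
By the maximal ergodic inequality, this condition fails with probability at most $CS_*^{-1/10}/\rho+o(1)$. Finally, the martingale part of $m$ stays above $-\alpha s/32-\Lambda/2$ with probability at least $1-e^{-c\Lambda}$. Choose $S_*$ large, and then $\Lambda$. ∎

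### 4.3 Zero growth

#### The number of alleles: proof of Proposition 4.1(c), first claim

Let $\alpha=0$, fix $\beta\in(0,1)$, and put $\tau=4/\beta$. Fix an integer $k>8\tau$. Apply Lemma 4.2, and Lemma 4.4 with $\beta/2$, on $k$ consecutive intervals of length $\tau L$. They show that, w.h.p., $N(0)\ge\sigma^\beta$ implies $m(k\tau L)\ge kL/2$.

But Lemma 4.3 with $p=1/(2\tau)$, together with $N\le\lambda\sigma$, gives $m(k\tau L)\le(2\tau+k/4)L+o_{\mathbb P}(L)$. Hence $\mathbb P(N(0)\ge\sigma^\beta)\to0$. ∎

We record two consequences. First, Lemma 4.3 with small $p$, applied on a fine grid and combined with (2.6), gives for each fixed $\tau$
$$\sup_{0\le s\le s'\le\tau L}\big[m(s')-m(s)\big]=o_{\mathbb P}(L).\tag{4.5}$$

Second, there is a deterministic $n_\sigma=\sigma^{o(1)}$ such that $\Gamma=\{N(0)\le n_\sigma\}$ holds w.h.p. On $\Gamma$, define
$$A=\{i:w_i(0)\ge1\},\qquad x_i(0)=\frac{X_i(0)\,\mathbb I_{\{i\in A\}}}{\sum_{j\in A}X_j(0)} .\tag{4.6}$$
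Off $\Gamma$, put $A=\{1\}$ and $x(0)=\mathbf e_1$. Then $|A|\le Cn_\sigma$. On $\Gamma$ the mass outside $A$ is at most $Cn_\sigma/\sigma$, so Lemma 3.1 applies to this $x(0)$.

#### The growth rate: proof of Proposition 4.1(c), second claim

By Lemma 4.3, it suffices to exclude that $v\le-4\eta$ along a subsequence, for some $\eta\in(0,1)$. We show that a fall of $m$ establishes new alleles, and that these prevent further falls.

*Step 1: $m$ falls steadily with positive probability.* Put $f=g+3\eta$, and let $\Omega_0$ be the event that $\int_0^sf(X)\le0$ for all $s$. The maximal ergodic theorem gives $\mathbb E[f(X(0));\Omega_0^c]\ge0$. Hence $\mathbb E[f(X(0));\Omega_0]\le-\eta$, and so $\mathbb P(\Omega_0)\ge c$.

With probability close to one, the martingale part of $m$ is bounded in absolute value by $\eta s$ plus a large constant. Start (3.1) from (4.6). By Lemma 3.1, for large $\Lambda$ the event
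$$\Omega=\Gamma\cap\{\tilde m(s)\le\Lambda-2\eta s\text{ for }s\le T\}\cap\{\tilde m(s)\ge-\Lambda\text{ for }s\le1\}$$
has probability bounded away from zero.

*Step 2: a fall establishes a new allele.* Call the block $[jT,(j+1)T]$ *successful* if $m$ decreases by at least $\eta T$ over it, and some allele $i$ satisfies
$$w_i(jT)<1,\qquad w_i((j+1)T)\ge e^{\eta T/2}.$$
We claim that a block is successful with probability at least $c>0$.

Let $\varrho$ be the first time $s$ at which one of the following occurs:

- $m(s)>\Lambda+1-2\eta s$;
- $s\le1$ and $m(s)<-\Lambda-1$;
- $b\max_{i\notin A}X_i(s)>\eta/8$.

Lemma 3.1 gives $\mathbb P(\Omega,\varrho\le T)\to0$. Use (4.3) with $a=-\eta$, $\delta=\eta$ and $\kappa_0=\eta e^{-\Lambda-1}/4$, and put $\Xi=\sum_{i\notin A}\chi_i$.

Before $\varrho$ we have $\kappa(s)\le\eta e^{-\eta s}/4$. Thus $\sum_iR_i\le K/4$, and at least $K/2$ labels outside $A$ have $R_i\le1$. For $s\le1$, the product $\theta\kappa$ is also bounded below. So, before $\varrho$, the drift of $\Xi$ is at least
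$$\frac\eta8\sum_{i\notin A}\ell_i\chi_i+c_1\mathbb I_{\{s\le1\}},$$
and its variance rate is at most $C\sum_{i\notin A}\ell_i\chi_i$. For small $c_2>0$, it follows that
$$\exp\big\{-c_2\Xi(s\wedge\varrho)+c_1c_2(s\wedge\varrho\wedge1)\big\}$$
is a bounded supermartingale, driven by $(W_i,B_i)_{i\notin A}$.

Given $\mathcal F_0$, the event $\Omega$ depends only on $(W_i)_{i\in A}$. Hence $\mathbb P(\Omega\mid\mathcal F_s)$ is a martingale driven by these Brownian motions. The two processes have zero covariation, so their product is a supermartingale. Therefore
$$\mathbb E\big[e^{-c_2\Xi(T)};\Omega,\ \varrho>T\big]\le e^{-c_1c_2}\,\mathbb P(\Omega).$$
By Markov's inequality, the event $\Omega\cap\{\varrho>T,\ \Xi(T)\ge c_1/2\}$ has probability bounded away from zero.

On this event $m(T)\le-\eta T$ and $\kappa(T)\le e^{-\eta T}$. The alleles with $w_i(T)<e^{\eta T/2}$ contribute at most $Ce^{-\eta T/2}N(T)=o_{\mathbb P}(1)$ to $\Xi(T)$. The claim follows.

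*Step 3: successful blocks are rare.* Fix an integer $k$ and consider the first $k^2$ blocks. By (2.4), as long as $w_i\ge e^{\eta T/4}$,
$$d\log Z_i\ge dM_i-\big(bX_i+e^{-\eta T/4}\big)ds,\tag{4.7}$$
where $M_i$ is a martingale with variance rate at most $2$.

Start such a martingale at each block endpoint, for each allele with $w_i\ge e^{\eta T/2}$ at that time, and stop it when $w_i=e^{\eta T/4}$. W.h.p. there are at most $Cn_\sigma$ such alleles at each endpoint. The exponential martingale inequality and a union bound show that the largest oscillation of these martingales up to time $k^2T$ is $o_{\mathbb P}(L)$.

While $w_i\le e^{\eta T/2}$ we have $X_i\le\sigma^{-1/2}$. By (4.5) and (4.7), $\log w_i$ can then decrease by only $o_{\mathbb P}(L)$. So, w.h.p., none of these alleles falls to $e^{\eta T/4}$ before time $k^2T$. In particular, different successful blocks establish different alleles.

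Suppose that the $k$th successful block ends at time $s$. One of the $k$ alleles established by then satisfies $\int_s^{k^2T}X_i\le kT$. For this allele, (4.7) gives
$$m(k^2T)\ge\log Z_i(k^2T)\ge m(s)-L-bkT-o_{\mathbb P}(L).$$
If $k'$ further blocks are successful, (4.5) gives
$$m(k^2T)\le m(s)-k'\eta T+o_{\mathbb P}(L).$$
Hence, w.h.p., at most $Ck$ of the $k^2$ blocks are successful, with $C$ independent of $k$. By Step 2 their expected number is at least $ck^2$. This is a contradiction for large $k$. ∎

## 5 Sampling probabilities

We now prove Theorem 2.1(a). If $\alpha=1$, Proposition 4.1(a) and (2.5) give $\mathbb EF(X(0))\to0$. All sampled genes are then of different types w.h.p., which is (2.2). The other cases follow from a recursion.

**Proposition 5.1.** *If $0\le\alpha<1$, then for every $\mathbf n$,*
$$(n+2b)\,q^{(\sigma)}(\mathbf n+\mathbf e_1)-(n_1-\alpha)\,q^{(\sigma)}(\mathbf n)\to0 .$$

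Indeed, let $q$ be a subsequential limit of $q^{(\sigma)}$. It is symmetric in the block sizes and inherits the identities
$$q(1)=1,\qquad q(\mathbf n)=q(n_1,\dots,n_k,1)+\sum_{l=1}^kq(\mathbf n+\mathbf e_l).$$
By Proposition 5.1,
$$q(\mathbf n+\mathbf e_l)=\frac{n_l-\alpha}{n+2b}\,q(\mathbf n),\qquad q(n_1,\dots,n_k,1)=\frac{2b+k\alpha}{n+2b}\,q(\mathbf n).$$
These relations determine $q$, and their solution is (2.2). It remains to prove the proposition. We apply Lemmas 3.2 and 3.3 conditionally on $\mathcal F_0$.

### 5.1 The Ewens case: proof of Proposition 5.1 for $\alpha=0$

Start (3.1) from (4.6) and take $s=r=T$ in Lemma 3.3, so that $V=U(T)/T$. Since $d\le Cn_\sigma$, optimising (3.5) over $\eta>0$ gives
$$\mathbb E\max_iV_i^+\le\sqrt{2\log(2Cn_\sigma)/T}\to0 .$$
By (3.4), Lemma 3.1, (2.5) and Proposition 4.1(c), we have $\mathbb E\langle x(T),V\rangle=2v+o(1)\to0$. Therefore
$$\mathbb E\sum_ix_i(T)|V_i|\le2\,\mathbb E\max_iV_i^+-\mathbb E\langle x(T),V\rangle\to0 .$$
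The result follows from (3.3), Lemma 3.1 and stationarity. ∎

### 5.2 The two-parameter case: proof of Proposition 5.1 for $0<\alpha<1$

Let $x(0)$ agree with $X(0)$ on the labels with $X_i(0)\ge3/\sigma$, and spread the remaining mass evenly over $\lceil\sigma/2\rceil$ other labels. Then $d\le\sigma$ and $|x(0)-X(0)|\le4\sigma^{-1/2}$, so Lemma 3.1 applies. By Proposition 4.1(a) and Lemma 3.2,
$$\sup_{s\le8T}|\tilde m(s)-\alpha s/2|=o_{\mathbb P}(T),\qquad m^0(s)=\alpha s/2+o_{\mathbb P}(T),\tag{5.1}$$
the latter for each fixed value of $s/T\in[0,8]$. By (3.5) with $\eta=\pm1$,
$$\mathbb E\|U(s)\|_\infty^2\le CT^2\qquad\text{for }s\le T.\tag{5.2}$$

Fix $\varepsilon>0$. Define the exceptional alleles and their total frequency by
$$\mathcal B=\{j:|U_j(T)/T-\alpha|>\varepsilon\},\qquad x_{\mathcal B}(r)=\sum_{j\in\mathcal B}x_j(r).$$

*Step 1: exceptional alleles are not sampled after time $T$.* We claim that, for each fixed $r/T\in(1,2]$,
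$$x_{\mathcal B}(r)\to0\quad\text{in probability.}\tag{5.3}$$

Fix $s/T$ with $s\le r$, and let $|\eta|\le1$. The variable $\log\sum_jx_j(0)e^{W_j(r)+\eta W_j(s)}$ has the law of $m^0(r+2\eta s+\eta^2s)$. By (3.2) and (5.1),
$$\sum_jx_j(r)\,e^{\eta(W_j(s)-\alpha s)}\le\exp\{\eta^2T+o_{\mathbb P}(T)\}.$$
Taking $\eta=\pm\delta/2$ shows that the alleles with $|W_j(s)-\alpha s|>\delta T$ have vanishing total frequency at time $r$.

There are at most $\sigma=e^{T/h}$ Brownian motions. So, w.h.p., none of them oscillates by more than $\delta T$ between neighbouring points of a sufficiently fine grid of fixed size. Consequently, for every $\delta>0$, the set
$$\mathcal T=\{j:|W_j(s)-\alpha s|\le\delta T\text{ for all }s\le r\}$$
has total frequency $1-o_{\mathbb P}(1)$ at time $r$.

For $j\in\mathcal T$ and $s\le T$, use (3.2) and $\log x_j(0)\le m^0(r)-W_j(r)$ to obtain
$$\log x_j(s)\le m^0(r)-W_j(r)+W_j(s)-\tilde m(s)\le-\frac\alpha2(r-T)+2\delta T+o_{\mathbb P}(T).$$
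The error is uniform in $j$ and $s$. For small $\delta<\varepsilon$, the right-hand side is w.h.p. at most $-cT$. The equation for $U$ and (5.2) then give, w.h.p.,
$$\max_{j\in\mathcal T}|U_j(T)-W_j(T)|\le2be^{-cT}\int_0^T\big(1+\|U(s)\|_\infty\big)ds=o_{\mathbb P}(1).$$
Thus $\mathcal T$ and $\mathcal B$ are disjoint w.h.p., which proves (5.3).

*Step 2: their influence on the other alleles vanishes.* For $r\in[T,2T]$, put
$$f(r)=J(T,r)\mathbb I_{\mathcal B},\qquad \bar f(r)=\langle x(r),f(r)\rangle .$$
We claim that
$$\frac1T\int_T^{2T}\mathbb E\bar f(r)\,dr\to0 .\tag{5.4}$$
If $b=0$, then $\bar f=x_{\mathcal B}$ and this follows from (5.3). Suppose that $b>0$. We have $0\le f_j\le1$ and $f_j'=bx_j(\bar f-f_j)$, and $\sum_jf_j$ is constant. Hence
$$\sum_{j\notin\mathcal B}f_j(2T)=\sum_{j\in\mathcal B}\big(1-f_j(2T)\big)\le b\int_T^{2T}x_{\mathcal B}(r)\,dr .$$
For $j\notin\mathcal B$, variation of constants gives
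$$f_j(2T)=b\int_T^{2T}\bar f(r)\,x_j(r)\exp\Big\{-b\int_r^{2T}x_j\Big\}dr .$$
Combining these, and using $\bar f\le1$ for the labels in $\mathcal B$, we obtain
$$\int_T^{2T}\bar f(r)\rho(r)\,dr\le2\int_T^{2T}x_{\mathcal B}(r)\,dr,\qquad \rho(r)=\sum_jx_j(r)\exp\Big\{-b\int_r^{2T}x_j\Big\}.\tag{5.5}$$

We next bound $\rho(r)$ from below. Let $\varepsilon'>0$. By Proposition 4.1(b), stationarity and Lemma 3.1, there is $\Lambda$ such that
$$\tilde m(r+s)-\tilde m(r)\ge\alpha s/32-\Lambda\qquad\text{for all }s\le2T-r$$
with probability at least $1-\varepsilon'$, uniformly in $r$. On this event (3.2) gives $\int_r^{2T}x_j\le e^\Lambda\xi_j$, where
$$\xi_j=\int_0^\infty e^{W_j(r+s)-W_j(r)-\alpha s/32}\,ds .$$

The $\xi_j$ are finite and independent of $\mathcal F_r$, and their common law depends only on $\alpha$. Choose $\Lambda'$ with $\mathbb P(\xi_j>\Lambda')\le\varepsilon'$. By Markov's inequality, the labels with $\xi_j\le\Lambda'$ carry at least half of $x(r)$ with probability at least $1-2\varepsilon'$. Thus
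$$\mathbb P\big(\rho(r)<\rho_0\big)\le3\varepsilon',\qquad \rho_0=\tfrac12\exp(-be^\Lambda\Lambda').$$
By (5.5), the left-hand side of (5.4) is at most
$$3\varepsilon'+\frac2{\rho_0T}\int_T^{2T}\mathbb Ex_{\mathcal B}(r)\,dr .$$
The second term tends to zero by (5.3) and bounded convergence. Since $\varepsilon'$ is arbitrary, (5.4) follows.

*Step 3: the recursion.* Apply (3.3) with $s=T$ and $r\in[T,2T]$. Since $J(T,r)$ is stochastic, the right-hand side is at most
$$\varepsilon+\mathbb E\big[(1+\|U(T)\|_\infty/T)\,\bar f(r)\big]\le\varepsilon+C\big(\mathbb E\bar f(r)\big)^{1/2},$$
where we used (5.2). By Lemma 3.1 and stationarity, the left-hand side equals
$$\big|(n_1-\alpha)q^{(\sigma)}(\mathbf n)-(n+2b)q^{(\sigma)}(\mathbf n+\mathbf e_1)\big|+o(1),$$
uniformly in $r$. Average over $r$, use (5.4), and let $\varepsilon\downarrow0$. This completes the proof of Proposition 5.1, and hence of Theorem 2.1. ∎
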